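\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\renewcommand\P{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\cali{\mathcal I}
\newcommand\call{\mathcal L}
\newcommand\calm{\mathcal M}
\newcommand\frakm{\mathfrak m}
\newcommand\bfm{\mathbf m}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\reg}{reg}

\title{Balanced diagrams, a vanishing theorem\\
and symbolic powers of planar fat points}
\author{Claude}
\date{Autonomous unpublished manuscript}

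\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main results of Dumnicki, Szemberg and
Tutaj-Gasi\'nska on general fat points in the plane. Their vanishing
theorem follows, with a better bound, from one inequality between the rows
of a Young diagram (Theorem A). Combined with B\'ezout's theorem, it yields
the containment $\cali^{(2r)}\subset\calm^r\cali^r$ for nine or more general
points, with no restriction on the multiplicities (Theorem B).

\medskip\noindent
\textbf{Mathematics Subject Classification}\enspace
14C20 $\cdot$ 14F17 $\cdot$ 14H50 $\cdot$ 13A15 $\cdot$ 13F20
\end{abstract}

\section{Introduction}

Let $P_1,\dots,P_s$ be distinct points of the complex projective plane and
let $m_1,\dots,m_s$ be positive integers. These data define the
\emph{fat points ideal}
$$\cali=\frakm_{P_1}^{m_1}\cap\dots\cap\frakm_{P_s}^{m_s}\subset\C[\P^2]$$
and a subscheme $Z\subset\P^2$ with ideal sheaf $\cali_Z$. The curves of
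degree $t$ containing $Z$ form a linear system
$\call=\call(t;m_1,\dots,m_s)$. A count of conditions gives its
\emph{virtual dimension}
$$\vdim\call=\binom{t+2}{2}-\sum_{i=1}^s\binom{m_i+1}{2}-1,$$
and the true dimension exceeds this number by $h^1(\P^2,\cali_Z(t))$.

For general points the excess is predicted by the
Segre--Harbourne--Gimigliano--Hirschowitz Conjecture. To our knowledge this
is still open, although a proof of one of its consequences, Nagata's
Conjecture, has recently appeared \cite{OAI}. Dumnicki, Szemberg and
Tutaj-Gasi\'nska \cite{DST} found a criterion for the excess to be zero,
which we prove in the following form.

\begin{thmA}
Let $s\geq4$ and $m_1\geq\dots\geq m_s\geq1$, and let the points
$P_1,\dots,P_s$ be general. Suppose that
\begin{equation}\label{eq:A}
   t\geq m_1+m_2\quad\text{and}\quad
   \vdim\call(t;m_1,\dots,m_s)\geq m_4(m_4-2).
\end{equation}
Then $h^1(\P^2,\cali_Z(t))=0$. In particular the system is non-special.
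\end{thmA}

This contains \cite[Theorem A]{DST}, where the virtual dimension is required
to be at least
$$\tfrac12(3m_4^2-7m_4+2)=m_4(m_4-2)+\tfrac12(m_4-1)(m_4-2).$$

The second result concerns the \emph{symbolic powers}
$\cali^{(q)}=\bigcap_i\frakm_{P_i}^{qm_i}$. By theorems of Ein, Lazarsfeld
and Smith \cite{ELS} and of Hochster and Huneke \cite{HoHu}, one always has
$\cali^{(2r)}\subset\cali^r$. Harbourne and Huneke
\cite[Conjecture 2.1]{HaHu} proposed a sharper statement involving the
irrelevant ideal $\calm$. In the plane it reads as follows.

\begin{conjecture}
Every fat points ideal in $\P^2$ satisfies
$\cali^{(2r)}\subset\calm^r\cali^r$ for all $r\geq1$.
\end{conjecture}

They settled the case of general simple points
\cite[Proposition 3.10]{HaHu}; see \cite{Mal} for such points in higher
dimensions. For $s\geq9$ general points, \cite[Theorem B]{DST} gives the
containment when all multiplicities but one are equal, and when the largest
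is at most twice the smallest. Our argument needs neither assumption.

\begin{thmB}
Let $\cali$ be the ideal of $s\geq9$ general points of $\P^2$, taken with
arbitrary positive multiplicities. Then
$\cali^{(2r)}\subset\calm^r\cali^r$ for all $r\geq1$.
\end{thmB}

In both theorems ``general'' refers to a non-empty Zariski open set of
configurations. In Theorem B this set does not depend on $r$.

As in \cite{DST}, we impose the points one at a time and degenerate to a
space of monomials after each step. The proof in \cite{DST} relies on the
reduction theorem of Dumnicki and Jarnicki \cite{DJ,Dum} and on a case
analysis of the ways in which their algorithm can stop. We use instead two
explicit degenerations, which are essentially moves of Yang's checker game
\cite[Section 2]{Yang}. Keeping track of rows rather than degrees replaces
the case analysis by a single invariant (Lemma \ref{lem:balanced}). The
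closest earlier statement we know is the description of repeatedly reduced
diagrams in \cite[Theorem 24 of the arXiv version]{DJ}. For Theorem B we
apply Theorem A twice, to $\cali$ and to a high symbolic power of $\cali$.
This removes the need for bounds on Seshadri constants and for the numerical
case checks of \cite{DST}.

\section{A reduction of diagrams}

This section is purely combinatorial.

\begin{definition}
A \emph{diagram} is a sequence of integers
$\lambda=(\lambda_0\geq\lambda_1\geq\dots)$ which is eventually zero. We
identify it with the set of monomials $x^jy^i$ with $0\leq j<\lambda_i$, and
write $|\lambda|$ for their number. The monomials with a given $i$ form
\emph{row $i$}. The \emph{end} of this row is
$$e_i=i+\lambda_i,$$
the degree of the first monomial missing from it. A diagram is \emph{strict}
if its non-zero entries are distinct, or equivalently if the ends of its
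non-empty rows are non-increasing.
\end{definition}

For example, the monomials of degree less than $p$ form the strict diagram
$\Delta_p=(p,p-1,\dots,1)$. When $p$ is understood, we denote its entries by
$$c_i=\max\{p-i,0\}.$$
We use two operations.
\begin{itemize}
\item \emph{Cutting.} A strict diagram $\lambda$ is \emph{$p$--reducible} if
   it has at least $p$ non-empty rows. The termwise difference
   $\lambda-\Delta_p$ is then non-increasing, so it is a diagram.
\item \emph{Sliding.} If a diagram $\mu$ contains $a_d$ monomials of degree
   $d$, we put
   $$\mu^*=\{x^{d-i}y^i:\ d\geq0,\ 0\leq i<a_d\}.$$
\end{itemize}

\begin{lemma}
For every diagram $\mu$, the set $\mu^*$ is a strict diagram.
\end{lemma}

\begin{proof}
We first check that $a_{d-1}\geq\min\{a_d,d\}$ for $d\geq1$. Since $\mu$ is
closed under taking divisors, this is clear if $a_d=d+1$. Otherwise some
$x^{d-k}y^k$ is missing from $\mu$. Dividing each $x^{d-i}y^i\in\mu$ by $x$
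if $i<k$, and by $y$ if $i>k$, gives $a_d$ distinct elements of $\mu$ of
degree $d-1$.

Now let $x^jy^i\in\mu^*$. If $j\geq1$, the inequality gives
$x^{j-1}y^i\in\mu^*$, so the rows of $\mu^*$ are initial segments. If
$i\geq1$, then $x^{j+1}y^{i-1}\in\mu^*$, so a non-empty row is shorter than
the preceding one.
\end{proof}

The \emph{$p$--reduction} of a $p$--reducible diagram $\lambda$ is the strict
diagram $(\lambda-\Delta_p)^*$. It has $|\lambda|-\binom{p+1}2$ elements.

\begin{example}
We reduce $\Delta_{10}$ with $p=4,4,4,3,3,3,3$. Sliding the last entry of a
line gives the first entry of the next line.
$$
\begin{array}{l|c|l}
\lambda & p & \lambda-\Delta_p\\ \hline
(10,9,8,7,6,5,4,3,2,1) & 4 & (6,6,6,6,6,5,4,3,2,1)\\
(10,9,8,7,6,5) & 4 & (6,6,6,6,6,5)\\
(10,9,7,5,3,1) & 4 & (6,6,5,4,3,1)\\
(7,6,5,4,2,1) & 3 & (4,4,4,4,2,1)\\
(7,5,4,3) & 3 & (4,3,3,3)\\
(6,4,2,1) & 3 & (3,2,1,1)\\
(4,2,1) & 3 & (1)
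\end{array}
$$
Counting the monomials by degree recovers the sequences in
\cite[Example 2.3]{DST}.
\end{example}

Cutting takes most from the rows which end last. As in greedy load
balancing, this prevents the ends from drifting apart.

\begin{definition}
A diagram is \emph{$m$--balanced} if
$$e_k\leq e_i+m$$
for every non-empty row $k$ and every row $i<m$, empty or not.
\end{definition}

\begin{lemma}\label{lem:balanced}
Let $\lambda$ be a strict $m$--balanced diagram and let $1\leq p\leq m$.
\begin{itemize}
\item[a)] If $|\lambda|-\binom{p+1}2\geq(m-1)(p-1)$, then $\lambda$ is
   $p$--reducible.
\item[b)] If $\lambda$ is $p$--reducible, then its $p$--reduction is
   $m$--balanced.
\end{itemize}
\end{lemma}

\begin{proof}
a) If row $p-1$ is empty, then $e_{p-1}=p-1$, so every non-empty row has
$e_k\leq m+p-1$. Hence
$$|\lambda|\leq\sum_{k=0}^{p-2}(m+p-1-k)=\binom{p+1}2+(m-1)(p-1)-1.$$

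b) The ends of $\lambda-\Delta_p$ are the numbers $e_i-c_i$. Let row $k$ be
non-empty and let $i<m$. If $k\leq i$, then $e_k\leq e_i+m$ and
$c_k\geq c_i$. If $k>i$, then $e_k\leq e_i$ by strictness, and
$c_k\geq0\geq c_i-m$. In both cases
$$e_k-c_k\leq e_i-c_i+m,$$
so $\lambda-\Delta_p$ is $m$--balanced.

A diagram whose monomials have maximal degree $D$ is $m$--balanced exactly
when it contains all $x^jy^i$ with $i<m$ and $i+j\leq D-m$. Sliding does not
change $D$. It also keeps these monomials, because in each degree they are
the ones with the lowest powers of $y$.
\end{proof}

The three largest multiplicities may exceed $m_4$, so we treat them directly.

\begin{lemma}\label{lem:start}
Let $m_1\geq m_2\geq m_3\geq m\geq1$ and $t\geq m_1+m_2$. Then
$\Delta_{t+1}$ can be reduced successively with $p=m_1,m_2,m_3$. The result
is $m$--balanced and has more than $m$ non-empty rows.
\end{lemma}

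\begin{proof}
Put $n=t+1-m_1$, so that $n>m_2\geq m$. Call a strict diagram \emph{gentle}
if it has exactly $n$ non-empty rows and $e_0,\dots,e_{n-1}$ decreases in
steps of $0$ or $1$. A gentle diagram is $m$--balanced, because
$e_k\leq e_0\leq e_i+i$ for $i,k<n$. We show that all three reductions are
gentle.

The diagram $\Delta_{t+1}-\Delta_{m_1}$ consists of the monomials $x^jy^i$ of
degree at most $t$ with $j<n$. Sliding turns it into the set of those with
$i<n$. This is gentle, with $e_0=\dots=e_{n-1}=t+1$.

Next let $\lambda$ be gentle with $e_0=t+1$, and let $p\leq m_2$. Consider
the ends $e_i'=e_i-c_i$ of $\lambda-\Delta_p$ for $i<n$. They are all at
least $n$: for $i<p$ we have $e_i'\geq(t+1-i)-(p-i)\geq n$, and otherwise
$e_i'=e_i\geq e_{n-1}\geq n$. Therefore $\lambda-\Delta_p$ has
$$a_d=d+1\ \text{ for }d<n,\qquad
  a_d=\#\{i<n:\ e_i'>d\}\ \text{ for }d\geq n,$$
and sliding merely sorts these $n$ ends into non-increasing order. Both
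$e_i$ and $c_i$ decrease in steps of $0$ or $1$, so $|e_i'-e_{i+1}'|\leq1$
and the $e_i'$ fill an interval of integers. Thus the $p$--reduction of
$\lambda$ is gentle.

This applies to the second reduction. That reduction does not cut row
$m_2<n$, so the largest end is still $t+1$, and the argument applies to the
third reduction as well.
\end{proof}

\section{The vanishing theorem}

We write $V(\lambda)\subset\C[x,y]$ for the linear span of a diagram
$\lambda$. In this section $\frakm_P\subset\C[x,y]$ is the ideal of a point
$P\in\C^2$.

\begin{definition}
A finite-dimensional subspace $V\subset\C[x,y]$ \emph{interpolates}
$\bfm=(m_1,\dots,m_s)$ if the natural map
\begin{equation}\label{eq:ev}
   V\longrightarrow\bigoplus_{i=1}^s\C[x,y]/\frakm_{P_i}^{m_i}
\end{equation}
is surjective for some distinct points $P_1,\dots,P_s\in\C^2$. Every space
interpolates the empty sequence.
\end{definition}

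This property is invariant under linear changes of coordinates. Surjectivity
of \eqref{eq:ev} means that some minor is non-zero. It is therefore a Zariski
open condition on the points, and it persists when a spanning set of $V$ is
slightly perturbed.

The next lemma links the two operations to interpolation. Part a) and its
proof are Yang's \cite[Section 2]{Yang}. The divisibility behind part b) is
standard; it also appears in the recent proofs of Nagata's Conjecture, see
\cite[Proposition 2.2]{Mat}.

\begin{lemma}\label{lem:degeneration}
Let $\mu$ be a diagram and let $\lambda$ be a $p$--reducible diagram.
\begin{itemize}
\item[a)] If $V(\mu^*)$ interpolates $\bfm$, then so does $V(\mu)$.
\item[b)] If $V(\lambda-\Delta_p)$ interpolates $\bfm$, then $V(\lambda)$
   interpolates $(p,\bfm)$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $W$ be the image of $V(\mu)$ under the substitution $y\mapsto x+y$.
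Its part of degree $d$ is spanned by the forms
$$x^{d-k}(x+y)^k=\sum_i\binom ki x^{d-i}y^i$$
for $a_d$ distinct values of $k$. The square matrix of the coefficients
$\binom ki$ with $i<a_d$ is invertible, since a non-zero combination of the
polynomials $\binom z0,\dots,\binom z{a_d-1}$ has fewer than $a_d$ roots. So
$W$ has a basis of forms $x^{d-i}y^i+y^{a_d}g_{d,i}(x,y)$ with $d\geq0$ and
$0\leq i<a_d$. Substituting $y\mapsto\eps y$ and dividing by $\eps^i$, we
obtain
$$x^{d-i}y^i+\eps^{a_d-i}\,y^{a_d}g_{d,i}(x,\eps y).$$
For $\eps=0$ these forms span $V(\mu^*)$. Hence their span interpolates
$\bfm$ also for small $\eps\neq0$, and then it is the image of $V(\mu)$ under
a linear change of coordinates.

b) For $P=(1/\eps,0)$ we have
$$\frakm_P^p=\bigoplus_{i\geq0}\,y^i(1-\eps x)^{c_i}\,\C[x].$$
As $\lambda_i\geq c_i$, the map $V(\lambda)\to\C[x,y]/\frakm_P^p$ is
surjective, and its kernel is spanned by
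$$(1-\eps x)^{c_i}x^jy^i,\qquad 0\leq j<\lambda_i-c_i.$$
For $\eps=0$ these polynomials span $V(\lambda-\Delta_p)$, which interpolates
$\bfm$ at some points $P_1,\dots,P_s$. For small $\eps\neq0$ the kernel
interpolates $\bfm$ at the same points, and $P$ is not among them. So
$V(\lambda)$ interpolates $(p,\bfm)$ at $P,P_1,\dots,P_s$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $m=m_4$ and $\lambda^0=\Delta_{t+1}$. We define $\lambda^k$ as the
$m_k$--reduction of $\lambda^{k-1}$ for $k=1,\dots,s$. By
Lemma \ref{lem:start} this is possible for $k\leq3$, and $\lambda^3$ is
$m$--balanced. Suppose that $k\geq4$ and that $\lambda^{k-1}$ is defined and
$m$--balanced. By \eqref{eq:A},
$$|\lambda^{k-1}|-\binom{m_k+1}2\geq\vdim\call+1\geq(m-1)^2
  \geq(m-1)(m_k-1).$$
So $\lambda^k$ is defined and $m$--balanced by Lemma \ref{lem:balanced}.

The space $V(\lambda^s)$ interpolates the empty sequence. By
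Lemma \ref{lem:degeneration} and descending induction, $V(\lambda^{k-1})$
interpolates $(m_k,\dots,m_s)$. For $k=1$ this says that, for general points,
the polynomials of degree at most $t$ surject onto $H^0(\mathcal O_Z)$.
Equivalently, $H^1(\P^2,\cali_Z(t))=0$.
\end{proof}

\begin{remark}
By Lemma \ref{lem:start} the fourth reduction is always possible. So for
$s\geq5$ the same proof works when the second condition in \eqref{eq:A} is
relaxed to
$$\vdim\call\geq(m_4-1)(m_5-1)-1.$$
For $m_5=2$ this bound is sharp. Indeed, for $m\geq2$ the system
$\call(2m;m,m,m,m,2)$ has virtual dimension $m-3$. Its dimension is at least
$m-2$, since it contains the double conic through the five points plus any
$m-2$ conics through the first four.
\end{remark}

\section{The containment theorem}

We keep the ordering $m_1\geq\dots\geq m_s$ and put
$$m=m_4,\qquad Q=m_1^2+\dots+m_s^2.$$
The least degree of a non-zero form in an ideal is denoted by $\alpha$, and
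the Castelnuovo--Mumford regularity by $\reg$. We use two standard facts. If
$t\geq0$ and $H^1(\P^2,\cali_Z(t))=0$, then $\reg(\cali)\leq t+1$. An ideal of
regularity at most $\rho$ is generated in degrees $\leq\rho$ and agrees with
its saturation in degrees $\geq\rho$. We also need
\cite[Theorem 1.1]{GGP}: a homogeneous ideal $\cali$ defining a
zero-dimensional subscheme of projective space satisfies
$\reg(\cali^r)\leq r\reg(\cali)$ for all $r\geq1$.

The following criterion is \cite[Corollary 4.3]{DST} and goes back to
\cite[Proposition 2.3]{HaHu}. We include the proof.

\begin{lemma}\label{lem:criterion}
If $\reg(\cali)\leq d+1$ and $\alpha(\cali^{(2r)})\geq r(d+2)$, then
$\cali^{(2r)}\subset\calm^r\cali^r$.
\end{lemma}

\begin{proof}
We have $\reg(\cali^r)\leq r(d+1)$, and the saturation of $\cali^r$ is
$\cali^{(r)}$. A non-zero form $F\in\cali^{(2r)}\subset\cali^{(r)}$ has degree
at least $r(d+1)+r$, so it lies in $\cali^r$. Since $\cali^r$ is generated in
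degrees $\leq r(d+1)$, it lies in $\calm^r\cali^r$.
\end{proof}

Theorem A bounds the regularity. It also bounds $\alpha$, by the B\'ezout
argument of Chudnovsky presented in \cite[Proposition 3.1]{HaHu}.

\begin{lemma}\label{lem:alpha}
Let $u$ be a rational number with $u>m_1+m_2$ and $u^2>Q+2m^2$. Then there is
a non-empty open set of configurations on which
$\alpha(\cali^{(q)})\geq qQ/u$ for all $q\geq1$.
\end{lemma}

\begin{proof}
For positive integers $k$ such that $ku$ is an integer,
$$\vdim\call(ku-1;km_1,\dots,km_s)-km(km-2)
  =\tfrac12(u^2-Q-2m^2)k^2+O(k).$$
Fix $k$ so large that this is positive and $ku-1\geq km_1+km_2$. By
Theorem A, $\reg(\cali^{(k)})\leq ku$ for general points, so the forms of
degree $ku$ in $\cali^{(k)}$ have finitely many common zeros. Given a
non-zero form $F\in\cali^{(q)}$, one of them has no factor in common with
$F$. B\'ezout's theorem gives
$ku\cdot\deg F\geq\sum_i(km_i)(qm_i)=kqQ$.
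\end{proof}

\begin{proof}[Proof of Theorem B]
Let $d$ be the least integer $t$ satisfying \eqref{eq:A}. Then
$\reg(\cali)\leq d+1$ by Theorem A. By Lemma \ref{lem:criterion} it suffices
to show that $\alpha(\cali^{(2r)})\geq r(d+2)$ for all $r\geq1$.

\smallskip
\textbf{Case 1:} $m_1+m_2+m_3+m_4\geq d+2$. Given a non-zero form
$F\in\cali^{(2r)}$, choose a conic through $P_1,\dots,P_4$ sharing no
component with it. B\'ezout's theorem gives
$2\deg F\geq2r(m_1+m_2+m_3+m_4)\geq2r(d+2)$.

\smallskip
\textbf{Case 2:} $m_1+m_2+m_3+m_4\leq d+1$. We show that
Lemma \ref{lem:alpha} applies with $u=2Q/(d+2)$, which gives exactly the
required bound.

Since $d-1\geq m_1+m_2$, the second condition in \eqref{eq:A} fails for
$t=d-1$. This means that
$$d(d+1)\leq\sum_i m_i(m_i+1)+2m(m-2).$$
Here $\sum_i m_i(m_i+1)=2Q-\sum_i m_i(m_i-1)\leq2Q-4m(m-1)$, so
\begin{equation}\label{eq:Q}
   d(d+1)\leq2Q-2m^2.
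\end{equation}
In particular $u>d(d+1)/(d+2)>d-1\geq m_1+m_2$.

Next we claim that
\begin{equation}\label{eq:square}
   4(Q-2m^2)\geq(d+2)^2.
\end{equation}
If $d\geq2m+2$, then $d\geq4$, and \eqref{eq:Q} gives
$$4(Q-2m^2)\geq2d(d+1)-4m^2\geq2d(d+1)-(d-2)^2=(d+2)^2+2(d-4).$$
If $d\leq2m+1$, the assumption of Case 2 forces all multiplicities to be $1$
and $d=3$. Then \eqref{eq:square} reads $4(s-2)\geq25$, which holds for
$s\geq9$. Finally, \eqref{eq:square} yields
\[
   u^2=\frac{4Q^2}{(d+2)^2}\geq\frac{Q^2}{Q-2m^2}>Q+2m^2.\qedhere
\]
\end{proof}

\begin{remark}
Theorem B covers the sequences of multiplicities left open in
\cite[Remark 4.5]{DST}. Moreover, unless all multiplicities equal $1$, the
proof uses only $s\geq4$. Together with \cite[Proposition 3.10]{HaHu}, it
therefore gives the Conjecture for any four or more general fat points in
the plane.
\end{remark}

\begin{thebibliography}{99}\small

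\bibitem{Dum}
M.~Dumnicki, \emph{Reduction method for linear systems of plane curves with
base fat points}, arXiv:math/0606716.

\bibitem{DJ}
M.~Dumnicki, W.~Jarnicki, \emph{New effective bounds on the dimension of a
linear system in $\P^2$}, J. Symbolic Comput. 42 (2007), 621--635;
arXiv:math/0505183.

\bibitem{DST}
M.~Dumnicki, T.~Szemberg, H.~Tutaj-Gasi\'nska, \emph{A vanishing theorem and
symbolic powers of planar point ideals}, arXiv:1302.0871.

\bibitem{ELS}
L.~Ein, R.~Lazarsfeld, K.~E.~Smith, \emph{Uniform bounds and symbolic powers
on smooth varieties}, Invent. Math. 144 (2001), 241--252.

\bibitem{GGP}
A.~V.~Geramita, A.~Gimigliano, Y.~Pitteloud, \emph{Graded Betti numbers of
some embedded rational $n$-folds}, Math. Ann. 301 (1995), 363--380.

\bibitem{HaHu}
B.~Harbourne, C.~Huneke, \emph{Are symbolic powers highly evolved?},
J. Ramanujan Math. Soc. 28A (2013), 247--266; arXiv:1103.5809.

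\bibitem{HoHu}
M.~Hochster, C.~Huneke, \emph{Comparison of symbolic and ordinary powers of
ideals}, Invent. Math. 147 (2002), 349--369.

\bibitem{Mal}
G.~Malara, \emph{From Demailly's inequality to Harbourne--Huneke containments
for general points}, arXiv:2610.08335.

\bibitem{Mat}
R.~Matsumoto, \emph{Elementary proof of Nagata's inequality for plane curves
in arbitrary characteristic}, arXiv:2612.18883.

\bibitem{OAI}
OpenAI, \emph{Nagata's conjecture for plane curves}, preprint, September
2026, \texttt{github.com/openai/math}.

\bibitem{Yang}
S.~Yang, \emph{Linear systems in $\P^2$ with base points of bounded
multiplicity}, J. Algebraic Geom. 16 (2007), 19--38; arXiv:math/0406591.

\end{thebibliography}

\end{document}
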